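\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}\newcommand{\G}{\mathbb G}\newcommand{\Sb}{\mathbb S}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cN}{\mathcal N}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\arraystretch}{1.25}

\title{The finite subgroups of the extended Morava stabilizer groups\\ at all heights and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

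\begin{document}
\maketitle

\section*{Introduction}

\subsection*{The extended stabilizer groups}

Fix a prime $p$, an integer $n\ge1$ and a unit $u\in\Z_p^\times$. Let $\D_n$ be the central division algebra of invariant $1/n$ over $\Q_p$, with valuation $v$ normalized by $v(p)=1$. Its elements of valuation zero form the Morava stabilizer group $\Sb_n$, and its principal units form a pro-$p$ group $S_n$. Let $\Gamma$ be a formal group law of height $n$ over $\F_p$ whose Frobenius endomorphism satisfies $\xi^n=pu$. The automorphisms of the pair $(\Gamma,\F_{p^n})$ form the extended stabilizer group
\[
\G_n(u)=\D_n^\times/\gen{pu},\qquad 1\to\Sb_n\to\G_n(u)\xrightarrow{\ nv\ }\Z/n\to1 .
\]
The Honda law corresponds to $u=1$. We classify the finite subgroups of $\G_n(u)$ up to conjugation, for all $n$, $p$ and $u$.

\subsection*{Motivation and earlier work}

The homotopy fixed points of Morava $E$-theory under finite subgroups of $\G_n(u)$ are the terms of the known finite resolutions of the $K(n)$-local sphere \cite{Henn}. Hewett \cite{Hewett} found the finite subgroups of $\Sb_n$ up to isomorphism, using work of Amitsur \cite{Amitsur}. Bujard \cite{Bujard} classified them up to conjugation and took up the same problem for $\G_n(u)$. He listed the maximal finite subgroups for $n=2$, $p\le3$. For general $n$ he set up a cohomological scheme. He used it to decide when a maximal abelian finite subgroup of $\Sb_n$, enlarged by the radicals of $pu$ in the field it generates, extends by the Galois group of that field. He also decided when $T_{24}\times C_{2^m-1}$ extends by $\Z/n$. We know of no later work that goes further.

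It turns out that most maximal finite subgroups of $\G_n(u)$ contain no maximal abelian finite subgroup of $\Sb_n$. If $p-1$ divides $n$ and $p^{k-1}$ is the $p$-part of $n$, there are asymptotically $k^3/12$ maximal classes, and only $O(k)$ of them contain such a subgroup.

We use Bujard's results on $S_n$, and like him we work with lifts to $\D_n^\times$ and with the fields they generate. Constructing finite subgroups from cyclic algebras by local reciprocity is the method of Behrens and Hopkins \cite[\S\S3--4]{BH} for Hewett's groups.

\subsection*{Overview}

Write $n=p^{k-1}n'$ with $n'$ prime to $p$, and $n'=(p-1)m$ when $p-1$ divides $n$. A bar denotes the image in
\[
\Lambda=\G_n(u)/S_n\cong\F_{p^n}^\times\rtimes C_n .
\]
For a finite subgroup $F$ put $P=F\cap S_n$. Section 1 treats $P=1$ and realizes $\Lambda$ as a subgroup of $\G_n(u)$.

Suppose that $P=\gen\zeta$ is cyclic of order $p^\alpha>1$. Let $p^b$ be the $p$-part of the degree of the field generated by $\bar F\cap\F_{p^n}^\times$, and let $p^j$ be the $p$-part of the order of the image of $F$ in $\Z/n$. We call $(\alpha,b,j)$ the \emph{type} of $F$. Each coordinate can only increase when $F$ is enlarged. A Sylow $p$-subgroup of $F$ is generated by $P$ and an element $y\in\D_n^\times$ of valuation $p^{-j}$.

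Section 2 shows that a maximal $F$ is determined by its type and by the relations satisfied by $y$. It has the presentation of proposition \ref{pres}, and its order is
\[
\rho\,p^{\alpha+j}\,n'\,(p^{mp^b}-1),\qquad\text{where }\rho=p-1\text{ if }y^{p^j}=pu,\text{ and }\rho=1\text{ otherwise.}
\]
In the tables below, $y$ commutes with $P$ unless stated otherwise.

In section 3 we treat odd primes. We call $u$ \emph{generic} if $u^{p-1}\not\equiv1\bmod p^2$.

\begin{main}\label{A}
Let $p>2$. If $p-1$ does not divide $n$, every maximal finite subgroup of $\G_n(u)$ is conjugate to $\Lambda$. Otherwise the conjugacy classes of maximal finite subgroups are that of $\Lambda$ and exactly one for each entry of the following table.
\[
\begin{array}{c|l|l|l}
&\text{type}&y^{p^j}/pu&\\\hline
\mathrm I&(1,k-1,k-1)&1;\ \text{also }\zeta\text{ if }k\ge2&\\
\mathrm{II}&\alpha\ge2,\ \alpha+b+j=k&1;\ \zeta^{p^\gamma}\text{ for }0\le\gamma<\min(\alpha,j)&b\ge1\text{ if $u$ is generic}\\
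\mathrm{III}&(k,0,k-1),\ k\ge2&1&u\text{ generic},\ y\zeta y^{-1}=\zeta^{u^{-n'}}
\end{array}
\]
\end{main}

Counting entries gives $2$ classes if $k=1$. For $k\ge2$ it gives $4+c(k-1)$ classes if $u$ is generic and $3+c(k)$ otherwise, where $c(k)=\sum_{d=2}^k(\lfloor(d+2)^2/4\rfloor-3)$.

In section 4 we treat $p=2$. Let $u_0=\pm u$ be congruent to $1$ modulo $4$, and let $i\in P$ have order $4$ when $\alpha\ge2$. Put $\Lambda_m=\F_{2^m}^\times\rtimes C_m$. For $k=2$, let $O$ be the subgroup of order $48$ generated by the binary tetrahedral group $T_{24}$ and $(1+i)\sqrt{u_0}$ if $u\equiv\pm1\bmod8$, and let $O=T_{24}$ otherwise.

\begin{main}\label{B}
Let $p=2$. The conjugacy classes of maximal finite subgroups of $\G_n(u)$ are as follows.
\begin{enumerate}
\item If $k=1$, the class of $\{\pm1\}\times\Lambda$.
\item If $k=2$: the class of $O\times\Lambda_m$; two classes of type $(1,1,1)$ with $y^2=\pm2u_0$, the minus sign being omitted when $n=2$ and $u\equiv\pm1\bmod 8$; and, if $u\equiv\pm3\bmod8$, one class of type $(2,0,1)$ in which $y$ inverts $P$ and $y^2=-2u_0$.
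\item If $k\ge3$, exactly one class for each entry of the following table, except for the entry of row $\mathrm C$ of type $(3,0,k-2)$ with $\gamma=\min(3,j)-1$.
\end{enumerate}
{\small\[
\begin{array}{c|l|l|l}
&\text{type}&\text{relations}&u\bmod8\\\hline
\mathrm I&(1,k-1,k-1)&y^{2^j}=2u_0;\ y^{2^j}=-2u_0&\text{any}\\
\mathrm A&(2,k-2,k-1)&y^{2^{j-1}}=(1+i)\sqrt{u_0};\ \text{also its negative if }k\ge4&\pm1\\
\mathrm A'&(2,k-2,k-2)&y^{2^{j-1}}=(1+i)\sqrt{u_0}&\pm3\\
\mathrm B&(3,0,k-1)&y^{2^{j-1}}=\sqrt{2u_0},\ y\text{ inverts }P&\pm1\\
\mathrm B'&(2,0,k-1)&y^{2^j}=2u_0,\ y\text{ inverts }P&\pm3\\
\mathrm C&\alpha\ge3,\ j\ge1,\ \alpha+b+j=k+1&y^{2^{j-1}}=\sqrt{2u_0}\,\zeta^{2^\gamma}\text{ for }0\le\gamma<\min(\alpha,j)&\pm1;\ \pm3\text{ if }b\ge1\\
\mathrm C'&j>\alpha\ge3,\ \alpha+b+j=k+1&y^{2^{j-1}}=-\sqrt{2u_0}\,\zeta^{2^{\alpha-3}}&\pm1\\
\mathrm D&(\alpha,0,k-\alpha),\ \alpha\ge3&y^{2^j}=2u_0\zeta&\pm3\\
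\mathrm D'&(2,0,k-2),\ k\ge4&y^{2^j}=-2u_0&\pm3
\end{array}
\]}
\end{main}

In section 5 we drop maximality. Propositions \ref{oddframes} and \ref{twoframes} list the finite $p$-subgroups $Y$ for which $Y\cap S_n$ is cyclic and non-trivial. To each of them we attach an explicit finite group $Y^+=\gen{\zeta,w,t,y}$, again given by proposition \ref{pres}.

\begin{main}\label{C}
The conjugacy classes of finite subgroups $F$ of $\G_n(u)$ are as follows.
\begin{enumerate}
\item Those with $P=1$ correspond to the conjugacy classes of subgroups of $\Lambda$.
\item Those with $P\ne1$ cyclic and with Sylow $p$-subgroup conjugate to $Y$ correspond to the subgroups of $\bar Y^+$ containing $\bar y$, taken up to conjugation in $\bar Y^+$ and up to powers of the automorphism
\[
\sigma:\ \bar w\mapsto\bar w^{p^{\nu n'}},\quad\bar t\mapsto\bar t,\quad\bar y\mapsto\bar y .
\]
Here $\nu=2$ if $p=2$, $u\equiv\pm3\bmod8$, $j>\alpha$ and $y^{2^j}=\pm2ui$, and $\nu=1$ otherwise.
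\item The remaining ones have $p=k=2$ and $P\cong Q_8$. They correspond to the subgroups of $O\times\Lambda_m$ containing $Q_8$, taken up to conjugation by $O\times\Lambda_m$ and $1+i$.
\end{enumerate}
\end{main}

The facts we need about local division algebras are recalled in the appendix.

\section{Finite subgroups meeting $S_n$ trivially}

We abbreviate $\D=\D_n$, $\G=\G_n(u)$ and $\varpi=pu$. We use the same letter for an element of $\D^\times$ and for its class in $\G$. Commutators have valuation zero, so two elements commute in $\G$ only if they commute in $\D$. For a subgroup $X\subseteq\G$, we write $v(X)\subseteq\frac1n\Z$ for the value group of its preimage, and $N(X)$, $C(X)$ for its normalizer and centralizer.

An element $g$ acts as $\Fr^{nv(g)}$ on the residue field $\F_{p^n}$, hence on every unramified subfield that it normalizes. We write $\mu'(L)$ for the roots of unity of order prime to $p$ in a field $L$. A $p'$-subgroup of $\Sb_n$ embeds in $\F_{p^n}^\times$, so it is cyclic and generates an unramified field.

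By a \emph{Hall subgroup} we mean a Hall $p'$-subgroup. The group $\Lambda$ has a normal Hall subgroup, with cyclic quotient of order $p^{k-1}$. Every closed subgroup $X$ of $\G$ is prosolvable. Hence its Hall subgroups are conjugate in $X$, and every $p'$-subgroup of $X$ lies in one of them \cite[\S2.3]{RZ}. They are finite and map isomorphically onto the normal Hall subgroup of $\bar X$.

By \cite[chapter 1]{Bujard}, a non-trivial finite subgroup $P$ of $S_n$ exists only if $p-1$ divides $n$. It is cyclic of order at most $p^k$, or else $p=k=2$ and $P\cong Q_8$. In particular the orders of the finite subgroups of $\G$ are bounded, so each lies in a maximal one.

Choose an unramified subfield $V$ of degree $n$ and an element $\xi$ inducing its Frobenius, with $\xi^n=\varpi$. Then $\mu'(V)$ and $\xi$ generate a complement to $S_n$ in $\G$, which we identify with $\Lambda$.

\begin{proposition}\label{tame}
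A finite subgroup $F$ with $F\cap S_n=1$ is conjugate under $S_n$ to $\bar F\subseteq\Lambda$.
\end{proposition}

\begin{proof}
Both groups are complements to $S_n$ in $S_nF$. The congruence filtration of $S_n$ has quotients that are lines over $\F_{p^n}$, on which $\bar F$ acts semilinearly. A Sylow $p$-subgroup of $\bar F$ acts faithfully on the scalars. By the additive form of Hilbert's theorem 90, its first cohomology with coefficients in these quotients vanishes, and hence so does that of $\bar F$. The complements can thus be made to agree modulo each term of the filtration in turn, and the conjugating elements converge.
\end{proof}

This proves theorem \ref{C}.1, and theorem \ref{A} when $p-1\nmid n$. From now on $p-1$ divides $n$.

\section{Frames and their completions}

We separate a finite subgroup into a $p$-primary part, which is governed by class field theory, and a prime-to-$p$ part, which is governed by Hall's theorem.

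\subsection{Frames}

\begin{definition}
A \emph{frame} of type $(\alpha,b,j)$ is a triple $(P,E,y)$, where
\begin{itemize}
\item $P=\gen\zeta\subseteq S_n$ is cyclic of order $p^\alpha>1$;
\item $E\subseteq\D$ is an unramified field of degree $p^b$ commuting with $P$;
\item $y\in\D^\times$ normalizes $P$ and $E$, and $y^{p^j}\in\varpi P$.
\end{itemize}
The frame is \emph{split} if $p>2$ and $y^{p^j}=\varpi$.
\end{definition}

Given a frame, we let $Y=P\gen y\subseteq\G$, which has order $p^{\alpha+j}$. We put
\[
K=\Q_p(P),\qquad L_0=E(P),\qquad l=k-1-j .
\]
The field $L_0$ is abelian over $\Q_p$. Since it lies in $\D$ and $v(y)=p^{-j}$, we have $\alpha+b\le k$ and $l\ge0$. Let $\tau$ denote conjugation by $y$, and let $p^e$ be its order on $L_0$. Let $r$ be least such that $x=y^{p^r}$ lies in $L_0$; thus $e\le r\le j$. Finally put
\[
z=y^{p^e},\qquad L=L_0(z),\qquad Z=L^\tau .
\]

\begin{lemma}\label{rad}
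Let $\eta\in P$.
\begin{enumerate}
\item The element $\varpi\eta$ is not a $p$-th power in $L_0$ if $p>2$, and not a fourth power if $p=2$.
\item If $p=2$ and $\alpha\ge2$, it is a square in $L_0$ if and only if $\eta\in iP^2$ and $\sqrt{u_0}\in E$. The last condition means that $u\equiv\pm1\bmod8$ or $b\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Otherwise $\varpi^{1/p}$, respectively $\varpi^{1/4}$, would lie in a cyclotomic field, and so would generate a Galois extension of $\Q_p$. This extension has degree $p$, respectively $4$. For $p>2$ it cannot contain $\mu_p$. For $p=2$ it does not contain $i$, because $\varpi$ is not a square in $\Q_2(i)$, so that $X^4-\varpi$ is irreducible over that field by (F3).

2) As $-1$ and $2i$ are squares, $\varpi\eta\equiv u_0\cdot i\eta$ modulo squares. Now $\sqrt{u_0}$ is unramified, while $L_0(\sqrt{i\eta})/L_0$ is ramified unless $i\eta\in P^2$.
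\end{proof}

Part 1 is a case of Schinzel's theorem on abelian binomials \cite{Schinzel}. Bujard obtains it from $\pi$-adic expansions \cite[\S\S3.3--3.4]{Bujard}.

\begin{lemma}\label{alg}
We have $r=j$, unless $p=2$, $j>e$ and $y^{2^j}$ is a square in $L_0$, in which case $r=j-1$. The polynomial $X^{p^{r-e}}-x$ is irreducible over $L_0$, and the algebra generated by the frame is
\[
B=\bigoplus_{0\le a<p^r}L_0\,y^a=(L/Z,\tau,z).
\]
\end{lemma}

\begin{proof}
If $p=2$ and $\alpha=1$, then $L_0$ is unramified, $r=j$ and the polynomial is Eisenstein. Otherwise $L_0$ contains $\mu_p$, and it contains $i$ if $p=2$. If $r>e$, then $x$ is not a $p$-th power in $L_0$, for otherwise its $p$-th root $y^{p^{r-1}}\in L$ would lie in $L_0$. This gives irreducibility by (F3), and with lemma \ref{rad}.1 it gives the value of $r$. Finally, $1,y,\dots,y^{p^e-1}$ induce distinct automorphisms of $L$, so they are linearly independent over $L$.
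\end{proof}

\begin{corollary}\label{rigid}
Let $(P,E,y)$ and $(P',E',y')$ be frames with the same $r$. Let $\phi:L_0\to L_0'$ be a field isomorphism with $\phi\tau=\tau'\phi$ and $\phi(x)=x'$. Then some $g\in\D^\times$ induces $\phi$ and satisfies $gyg^{-1}=y'$.
\end{corollary}

\begin{proof}
By lemma \ref{alg}, $\phi$ extends to an isomorphism $B\to B'$ sending $y$ to $y'$. Apply (F1).
\end{proof}

A frame is therefore determined up to conjugation by $\alpha$, $b$, $\tau|_{L_0}$, $r$ and the Galois orbit of $x$. To see which of these occur, start from the abstract field $L_0=E(\mu_{p^\alpha})$, an automorphism $\tau$ of order $p^e$, integers $e\le r\le j\le k-1$, and an element $x\in L_0^\tau$. Assume that $x^{p^{j-r}}\in\varpi\mu_{p^\alpha}$ and that $X^{p^{r-e}}-x$ is irreducible. Adjoin a root $z$ to get $L$, extend $\tau$ by fixing $z$, and put $Z=L^\tau$.

\begin{proposition}\label{exist}
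These data come from a frame if and only if
\[
q=n/[L:\Q_p]=m\,p^{\,k-\alpha-b-r+e}
\]
is an integer and $\tau=(N_{Z/\Q_p}z,\,L_0/\Q_p)^q$. In that case $q$ is prime to $p$ if $e>0$. Whenever $q$ is an integer, $(N_{Z/\Q_p}z)^q=\pm\varpi^{n/p^j}$, and the sign is $+$ if $p>2$.
\end{proposition}

\begin{proof}
The data come from a frame exactly when $(L/Z,\tau,z)$ embeds in $\D$. Since $\mathrm{Gal}(L/Z)$ acts faithfully on $L_0$, the first two assertions follow from lemma \ref{embed} and (F2). Next, $z^{p^{j-e}}=\varpi\eta$ with $\eta\in Z$ a $p$-power root of unity, and $[Z:\Q_p]=n/qp^e$. Taking norms shows that $(N_{Z/\Q_p}z)^q/\varpi^{n/p^j}$ is a $p$-power root of unity in $\Q_p$.
\end{proof}

In particular, every frame satisfies
\begin{equation}\label{action}
\tau|_E=\Fr^{n/p^j},\qquad\tau(\zeta)=\zeta^{\pm u^{-n/p^j}},
\end{equation}
with the sign $+$ if $p>2$.

\subsection{Completions}

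Let $\chi:N(P)\to\mathrm{Aut}(P/P^p)=\F_p^\times$ be the conjugation action. It factors through the image of $N(P)$ in $\Lambda$. A $p'$-element of $N(P)$ centralizes $P$ if and only if it lies in $\ker\chi$.

Fix a frame. Put $\rho=p-1$ if it is split, and $\rho=1$ otherwise. Let $\cC\subseteq\G$ be the group of elements that normalize $P$ and commute with $E$ and $y$. Choose a Hall subgroup $T$ of $\cC$, and put
\[
T^0=T\cap\ker\chi,\qquad U=\Q_p(T^0\cap\Sb_n),\qquad W_0=EU,\qquad W=E(T\cap\Sb_n).
\]
These three fields are unramified. Let $M=\mu'(W)\cap N(P)$, a cyclic group normalized by $T$ and $y$. Then $MT$ is a $p'$-group, it normalizes $P$, and it is normalized by $y$.

\begin{definition}
The finite group $PMT\gen y$ is a \emph{completion} of the frame.
\end{definition}

A completion has Sylow $p$-subgroup $Y$. All completions of a frame are conjugate under $\cC$.

\begin{lemma}\label{comp}
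We have $v(T)=v(T^0)=\frac1{n'}\Z$ and $T^0\cap\Sb_n=\mu'(U)$. The $p'$-part of $[U:\Q_p]$ is $m$, so that $f=[W_0:\Q_p]=mp^{b^*}$ with $b^*\ge b$. The groups $\chi(T\cap\Sb_n)$ and $\chi(M)$ have order $\rho$, and $M\cap\ker\chi=\mu'(W_0)$. The completion has type $(\alpha,b^*,j)$.
\end{lemma}

\begin{proof}
The center $Z$ of $B$ has $p$-power degree over $\Q_p(\mu_p)$. The centralizer $C$ of $B$ in $\D$ has degree $q$ over $Z$, and the $p'$-part of $q$ is $m$. By (F1), the ramification index and the residue degree of $C$ over $\Q_p$ have $p'$-parts $n'$ and $m$ respectively. Now $C^\times/\gen\varpi$ is the kernel of the action of $\cC$ on $P$, so $T^0$ is a Hall subgroup of it. The first two sentences follow.

If the frame is not split, then $\chi(\cC)=1$, because either $p=2$ or $\cC$ fixes $y^{p^j}/\varpi\in P\setminus\{1\}$. If it is split, then $x=\varpi$, and by corollary \ref{rigid} every automorphism of $L_0/E$ is induced by an element of $\cC$. In both cases $\chi(T)$ has order $\rho$. So does $\chi(T\cap\Sb_n)$, because $v(T)=v(T^0)$.

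Let $w_1$ generate $T\cap\Sb_n$. Then $W=W_0(w_1)$ and $w_1^\rho\in W_0$. The elements $1,w_1,\dots,w_1^{\rho-1}$ induce distinct automorphisms of $K$, so they are linearly independent over the centralizer of $K$. Hence $[W:W_0]=\rho$, and $W_0$ is the centralizer of $P$ in $W$. The remaining assertions follow, since the completion meets $\Sb_n$ in $PM$.
\end{proof}

We call the frame \emph{tight} if $b^*=b$. Let $E^*\subseteq W_0$ be the subfield of degree $p^{b^*}$. It is centralized by the $p'$-group $T$. Hence every completion of $(P,E,y)$ is also a completion of the tight frame $(P,E^*,y)$.

Let $\epsilon\in\mu_{p-1}\subseteq\Z_p^\times$ be congruent to $-u^{-1}$ modulo $p$.

\begin{proposition}\label{pres}
A completion has order $\rho\,p^{\alpha+j}n'(p^f-1)$. As a subgroup of $\G$, it is generated by $\zeta$, $y$, a generator $w$ of $M$ and an element $t\in T^0$ of valuation $1/n'$, with the defining relations
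\begin{gather*}
\zeta^{p^\alpha}=w^{\rho(p^f-1)}=1,\qquad t^{n'}=\epsilon,\qquad y^{p^j}=\eta,\qquad[t,\zeta]=[t,y]=1,\\
w\zeta w^{-1}=\zeta^\kappa,\qquad y\zeta y^{-1}=\tau(\zeta),\qquad twt^{-1}=w^{p^{n/n'}},\qquad ywy^{-1}=w^{p^{n/p^j}} .
\end{gather*}
Here $\eta=y^{p^j}/\varpi\in P$ and $\kappa=w^{1-p^{n/(p-1)}}\in\mu_{p-1}$, and $\epsilon$ is regarded as a power of $w$. Moreover $t^m\in\Q_p(\mu_p)$.
\end{proposition}

\begin{proof}
The order is given by lemma \ref{comp}. The field $\Q_p(\mu_p)$ contains an element $\theta$ with $\theta^{p-1}=\varpi\epsilon$; for $p>2$ this is because it equals $\Q_p((-p)^{1/(p-1)})$. Being a central $p'$-element of $C^\times/\gen\varpi$, the element $\theta$ lies in $T^0$.

Take any $t\in T^0$ of valuation $1/n'$. It acts on $U$ with order $m$, and it fixes $t^m\theta^{-1}\in\mu'(U)$. The norm between finite fields is surjective, so after multiplying $t$ by an element of $\mu'(U)$ we have $t^m=\theta$.

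Since $\theta w\theta^{-1}=w^{p^{n/(p-1)}}$, we get $w\theta w^{-1}=\kappa\theta$. As $\theta$ is a uniformizer of $\Q_p(\mu_p)$, this shows that $\chi(w)$ is the reduction of $\kappa$. The other relations are clear. They are defining relations because they already force the order to be at most the stated one.
\end{proof}

\begin{proposition}\label{cover}
Let $F$ be a finite subgroup with $P$ cyclic and non-trivial, and let $Y$ be a Sylow $p$-subgroup. Then $F$ lies in a completion of a frame $(P,E,y)$ which has the type of $F$ and satisfies $Y=P\gen y$. If $\chi(F)\ne1$, this frame is split. If $\chi(F)=1$, then $y$ may be any element of $Y$ of valuation $p^{-j}$.
\end{proposition}

\begin{proof}
Let $H$ be a Hall subgroup of $F$. Then $PH$ is normal, with cyclic quotient of order $p^j$. The Frattini argument gives a $p$-element $y$ of valuation $p^{-j}$ that normalizes $H$. After conjugating in $F$ we have $Y=P\gen y$. The element $y^{p^j}/\varpi\in P$ normalizes $H$, and hence centralizes it. If $\chi(F)\ne1$, it is therefore trivial. If $\chi(F)=1$, then $H$ is normal in $F$, and any choice of $y$ will do.

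Put $H_0=H\cap\Sb_n\cap\ker\chi$. The field $\Q_p(H\cap\Sb_n)$ has degree at most $p-1$ over $\Q_p(H_0)$. So $\Q_p(H_0)=EV$, where $E$ has degree $p^b$ and $V$ has degree prime to $p$. The group $H$ centralizes $E$, and $y$ centralizes $V$. Thus $(P,E,y)$ is a frame, and $\mu'(V)C_H(y)$ is a $p'$-subgroup of $\cC$. Choose $T$ containing it. Then $V\subseteq W_0$, so $H_0\subseteq M$.

The group $H/H_0$ embeds in $\Z/n\times\F_p^\times$ by $(nv,\chi)$, so $y$ acts trivially on it. By coprime action, $H=H_0C_H(y)\subseteq MT$.
\end{proof}

We say that $\cF'=(P',E',y')$ \emph{dominates} $\cF=(P,E,y)$ if $P\subseteq P'$, $E\subseteq E'$ and $y\in P'\gen{y'}$. When $\cF$ is split, we also require that $\cF'$ be split and that $y\in\gen{y'}$.

\begin{proposition}\label{dom}
If $\cF$ is tight and is dominated by $\cF'$, then each completion of $\cF'$ contains a completion of $\cF$.
\end{proposition}

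\begin{proof}
Let $T''=T'$ if $\cF$ is split, and $T''=T'^{\,0}$ otherwise. Then $T''\subseteq\cC$, and we choose $T\supseteq T''$. Since $v(T)=v(T'')$, we have $T\subseteq MT''$. Next, $U'\subseteq W_0$, the degree of $U'$ is divisible by $m$, and $[W_0:E]=m$ by tightness. Hence $W_0=EU'\subseteq W_0'$. By lemma \ref{comp},
\[
M=\mu'(W_0)\,(T''\cap\Sb_n)\subseteq M' .
\]
So $PMT\gen y\subseteq P'M'T'\gen{y'}$.
\end{proof}

\begin{corollary}\label{max}
Let $F$ be maximal, and let $\cF$ be a frame given by proposition \ref{cover}. Then $F$ is a completion of $\cF$, and every frame that dominates a conjugate of $\cF$ has the type of $\cF$.
\end{corollary}

\begin{proof}
By maximality, $F$ equals the completion containing it. It has the type of $\cF$, so $\cF$ is tight. Now apply proposition \ref{dom}.
\end{proof}

\begin{remark}\label{method}
To prove theorems \ref{A} and \ref{B}, we first show with corollary \ref{max} that each maximal subgroup with cyclic $P\ne1$ is the completion of a listed frame of the same type. We also check that distinct entries of the same type have non-conjugate groups $Y$.

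Conversely, let $F$ be a completion of a listed frame, and let $F'\supseteq F$ be maximal. If $F'$ has the type of that frame, then $F$ and $F'$ share a Sylow $p$-subgroup. They then come from the same entry, so $F=F'$. It remains only to exclude that $F'$ has a strictly larger type.
\end{remark}

\section{Maximal finite subgroups for $p>2$}

In this section $p$ is odd, so $r=j$ and $x=\varpi\eta$ with $\eta\in P$. Let $s=v(u^{p-1}-1)$, possibly infinite. Thus $u$ is generic if and only if $s=1$.

\begin{proposition}\label{oddframes}
Let $\alpha\ge1$, $\alpha+b\le k$ and $j\le k-1$. A frame of type $(\alpha,b,j)$ exists if and only if one of the following holds:
\[
\text{\rm(i)}\ \ \alpha+b+j\le k;\qquad\text{\rm(ii)}\ \ \alpha=1;\qquad\text{\rm(iii)}\ \ b=0\text{ and $u$ is generic.}
\]
The automorphism $\tau$ is given by \eqref{action}. It is trivial in case {\rm(i)}, and trivial on $P$ in case {\rm(ii)}. The element $\eta$ may be any element of $P$ fixed by $\tau$, and the frame is determined up to conjugation by its type and the order of $\eta$. The group $Y$ determines $\eta$ exactly modulo $P^{p^j}$.
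\end{proposition}

\begin{proof}
The automorphism defined by \eqref{action} has order $p^e$ with
\[
e=\max(0,\ b-l,\ \alpha-s-l)\le j .
\]
For this $\tau$ and any fixed $\eta$, the irreducibility condition holds by lemma \ref{rad} and (F3). By the last assertion of proposition \ref{exist}, a frame exists if and only if $q$ is an integer, that is, if and only if
\[
\alpha-1+b\le l+e=\max(l,\ b,\ \alpha-s).
\]
The three terms of the maximum give the three cases. Uniqueness follows from corollary \ref{rigid}. Finally, if $\tau(\zeta)=\zeta^a$ and $\eta'\in P$, then
\begin{equation}\label{change}
(\eta'y)^{p^j}=\eta'^{\,1+a+\dots+a^{p^j-1}}\,y^{p^j},
\end{equation}
and the exponent has valuation $j$ because $a\equiv1\bmod p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
A maximal subgroup with $P=1$ is conjugate to $\Lambda$ by proposition \ref{tame}. The group $\Lambda$ is itself maximal: it contains $C_{p^n-1}$, whereas every group $M$ has order at most $(p-1)(p^{n/(p-1)}-1)<p^n-1$.

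Let $F$ be maximal with $P\ne1$, and let $(P,E,y)$ be its frame. We apply corollary \ref{max} in three cases.

\emph{The case $\alpha=1$.} Take a frame $(P,E',y')$ of type $(1,k-1,k-1)$ with the same $\eta$. The subfield of $E'$ of degree $p^b$ and the element $y'^{\,p^l}$ give a conjugate of the frame of $F$. So $F$ has the type of row I.

\emph{The case $\alpha\ge2$, $b=0$, $u$ generic.} Take a split frame $(P',\Q_p,y')$ of type $(k,0,k-1)$ with $P\subseteq P'$. As $\eta$ is fixed by $\tau$, its order divides $p^{k-j}$, so $\eta\in P'^{\,p^j}$. By \eqref{change} there is $\eta'\in P'$ with $(\eta'y'^{\,p^l})^{p^j}=\varpi\eta$, and we take $\eta'=1$ if $\eta=1$. The frame $(P,\Q_p,\eta'y'^{\,p^l})$ is conjugate to that of $F$ and is dominated by $(P',\Q_p,y')$. So $F$ has the type of row III.

\emph{The remaining case.} Here (i) holds. The frame of type $(\alpha,k-\alpha-j,j)$ with the same $\eta$ dominates a conjugate of the frame of $F$. So $F$ has a type of row II.

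By proposition \ref{cover}, either the frame is split or we may change $\eta$ freely modulo $P^{p^j}$. We may therefore take $\eta$ to be one of the listed values. In rows I and II these have distinct orders in $P/P^{p^j}$, and in row III we have $\eta\in P^{p^j}$.

Finally, no listed type is strictly below another. In row I we have $b=k-1$, which forces $\alpha=1$. The types of row II have constant sum, and they have $b\ge1$ whenever row III is present. In row III we have $\alpha=k$ and $j=k-1\ge1$, which no other row allows. We conclude by remark \ref{method}.
\end{proof}

\section{Maximal finite subgroups for $p=2$}

In this section $p=2$, so no frame is split and $\chi$ is trivial. Congruences on $u$ are modulo $8$. We put $\delta=j-r\in\{0,1\}$.

\subsection{The list of frames}

\begin{proposition}\label{twoframes}
The frames are those of the following four families, of which {\rm(b)} and {\rm(c)} overlap.
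\begin{enumerate}
\item[\rm(a)] $\alpha=1$ and $x=\pm\varpi$, with any $b,j\le k-1$.
\item[\rm(b)] $\alpha\ge2$, $\tau=1$ and $\alpha+b+r\le k$, with any $x$ allowed by lemma \ref{alg}.
\item[\rm(c)] $\alpha=2$, $\delta=1$, $\tau|_P=1$ and $x\in(1+i)\sqrt{u_0}\,P$, with any $b\le k-2$ and $1\le j\le k-1$. If $u\equiv\pm3$, we require $b\ge1$ and $j\le k-2$.
\item[\rm(d)] $\alpha\ge2$ and $\tau$ inverts $P$. Either the type is $(2,0,k-1)$, with $x=-2u_0$ if $k=2$ and $x=2u_0$ if $k\ge3$; or $u\equiv\pm1$, $k\ge3$, the type is $(3,0,k-1)$ and $x=\pm\sqrt{2u_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Family (b) is the case $e=0$ of proposition \ref{exist}.

For (a) and (c), let $\tau$ act trivially on $P$ and as $\Fr^{n/2^j}$ on $E$. Then $e=\max(0,b-l)\le r$, and $q=m2^{l+e-b}$ is an integer. The reciprocity condition holds on $E$ by the last assertion of proposition \ref{exist}. It holds on $K$ because $K\subseteq Z$. In (c), the element $x$ is not a square, by lemma \ref{rad}. The restriction for $u\equiv\pm3$ says exactly that $x$ lies in $L_0$ and is fixed by $\tau$. This settles (a) and (c).

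Now consider any frame with $\alpha\ge2$ and $e\ge1$. Then $q$ is odd, which means that
\begin{equation}\label{full}
\alpha-1+b-\delta=l+e .
\end{equation}
Let $s=v(u_0-1)\ge2$. If $\delta=1$, then $s\ge3$ or $b\ge1$ by lemma \ref{rad}. So $s+b\ge2+\delta$ in all cases, and \eqref{full} gives $s+l+e-1\ge\alpha$. Hence $u_0^{2^{l+e-1}}\equiv1\bmod2^\alpha$. By \eqref{action}, the involution $\tau^{2^{e-1}}$ acts on $P$ with exponent $(\pm1)^{2^{e-1}}$.

Suppose first that this involution is non-trivial on $E$. Then $e=b-l$, and \eqref{full} gives $\alpha=2$ and $\delta=1$. So $x^2=\pm\varpi i$, the element $y$ commutes with $i$, and the frame belongs to (c).

Otherwise $e=1$, and $\tau$ fixes $E$ and inverts $P$. It fixes $y^{2^j}$, so $x^{2^\delta}=\pm\varpi$. Thus $\Q_2(x)$ is a totally ramified subfield of degree $2^\delta$ in $Z_0=E(\zeta+\zeta^{-1})$. The norm of $z$ from $Z$ to $Z_0$ is $x$ if $r=1$, and $-x$ if $r\ge2$.

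If $Z_0\ne\Q_2(x)$, then $N_{Z/\Q_2}z$ is a square and its symbol fixes $i$, contrary to proposition \ref{exist}. So $Z_0=\Q_2(x)$. This gives $b=0$ and $\alpha=2+\delta$, and then $j=k-1$ by \eqref{full}.

If $\delta=0$, the symbol of $N_{Z/\Q_2}z=\pm2u_0$ moves $i$ exactly for the minus sign. This gives the stated values of $x$. If $\delta=1$, then $\Q_2(x)=\Q_2(\sqrt2)$, so $u\equiv\pm1$ and $x^2=2u_0$; also $k-2=r\ge1$. In this case $N_{Z/\Q_2}z=-2u_0$, whose symbol does invert $\mu_8$. By proposition \ref{exist}, these frames exist.
\end{proof}

\subsection{The case $k\ne2$}

\begin{lemma}\label{reduce}
Let $F$ be maximal with $P$ cyclic. If $k\ge3$, then $F$ is the completion of one of the frames retained in theorem \ref{B}.3. If $k\le2$, its frame has the type of row $\mathrm I$, or else $k=2$ and its frame has type $(2,0,1)$ and belongs to {\rm(c)} or {\rm(d)}. Distinct entries of the same type have non-conjugate groups $Y$.
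\end{lemma}

\begin{proof}
The central element $-1$ lies in $F$, so $\alpha\ge1$. We apply corollary \ref{max} to each family. When $y$ commutes with $P$, changing $y$ within $yP$ changes $x$ by an arbitrary element of $P^{2^r}$. Among such frames of a given type and given $r$, the conjugacy class of $Y$ thus corresponds to the Galois orbit of the coset $xP^{2^r}$.

\emph{Families {\rm(a)} and {\rm(c)}.} A conjugate of such a frame is dominated by the frame of the same family with the same $x$ and the largest possible $b$ and $j$. This gives the types of rows I, A and A$'$. In row I, the two signs give different groups $Y$ if $j\ge1$.

In (c), the four values of $x$ form one Galois orbit if $u\equiv\pm3$. If $u\equiv\pm1$, they form two orbits, represented by $\pm(1+i)\sqrt{u_0}$. These merge modulo $P^{2^r}$ exactly when $r=k-2\le1$.

\emph{Family {\rm(d)}.} The two values $\pm\sqrt{2u_0}$ are Galois conjugate. If $u\equiv\pm1$ and $k\ge3$, the frame of type $(2,0,k-1)$ is dominated by that of type $(3,0,k-1)$. This leaves rows B and B$'$.

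\emph{Family {\rm(b)}.} Here $L=L_0(y)$ is a field. If $\alpha+b+r<k$, its centralizer has even degree. This centralizer then contains an unramified field of $2$-power degree larger than $E$, and we get a larger frame. So $\alpha+b+r=k$.

Assume that $\sqrt{u_0}\in E$, and put $x_1=(1+i)\sqrt{u_0}\in L_0$. If $j=0$, the frame $(P,E,x_1)$ is larger. If $j\ge1$ and $\delta=0$, then $y^{2^{j-1}}/x_1$ is a root of unity of order $2^{\alpha+1}$ in $L$, and we can enlarge $P$. So $\delta=1$. For $\alpha=2$ we are in family (c). For $\alpha\ge3$ the type is that of row C, and $x=\sqrt{2u_0}\,\eta$ with $\eta\in P$.

The Galois group of $L_0$ acts on $\eta$ by $\eta\mapsto\pm\eta^a$, with $a$ odd. If $u\equiv\pm3$, the sign is independent of $a$. If $u\equiv\pm1$, the sign is $+$ exactly when $a\equiv\pm1\bmod8$.

If $j\le\alpha$, then $-1\in P^{2^r}$, and the orbits are given by the order of $\eta$ in $P/P^{2^r}$. If $j>\alpha$, then $P^{2^r}=1$. In this case $\{\pm1\}$ is an orbit, and the elements of each order $2^d\ge4$ are permuted among themselves. They form one orbit if $u\equiv\pm3$. For $u\equiv\pm1$ we argue as follows.
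\begin{itemize}
\item If $d=2$, they form one orbit, as one sees from $a=-1$.
\item If $d\ge4$, they form one orbit, because replacing $a$ by $a(1+2^{d-1})$ changes the sign of $\eta^a$ without changing $a$ modulo $8$.
\item If $d=3$, they form the two orbits $\{\eta^{\pm1}\}$ and $\{-\eta^{\pm1}\}$.
\end{itemize}
This gives rows C and C$'$. The omitted entry is the class of $x=\sqrt{2u_0}$ in type $(3,0,k-2)$. It is obtained from the frame of row B by squaring $y$, so it is dominated.

Assume finally that $\sqrt{u_0}\notin E$. Then $u\equiv\pm3$, $b=\delta=0$ and $j=k-\alpha$. If $j\ge1$ and $x\in\varpi iP^2$, then $\sqrt{u_0}\in L$ and we can enlarge $E$. For $\alpha\ge3$, we may therefore take $x/2u_0$ to generate $P$, which gives row D. For $\alpha=2$, we may take $x=\pm2u_0$. Squaring $y$ in the frame of family (d) yields the class of $x=2u_0$. The two signs give the same class if $j\le1$, so only row D$'$ remains.
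\end{proof}

\begin{proof}[Proof of theorem \ref{B} for $k\ne2$]
Here $P$ is always cyclic. If $k=1$, there is a single entry, and its completion is $\{\pm1\}\times\Lambda$ by comparison of orders.

Let $k\ge3$, and follow remark \ref{method}. Since $\alpha+b\le k$ for every frame, nothing is strictly above rows I, A or A$'$. Nothing is strictly above rows B or B$'$, because every other entry with $\alpha\ge3$ has $j<k-1$, and so does A$'$. The sum $\alpha+b+j$ is constant on rows C and C$'$, and also on rows D and D$'$. The following strict inequalities between types remain.

Rows C and C$'$ in type $(3,0,k-2)$ lie below B, and D$'$ lies below B$'$. An inclusion would make $Y$ conjugate to the subgroup $P\gen{y'^{\,2}}$ of the larger Sylow subgroup. This is the class that we discarded in the proof of lemma \ref{reduce}.

Row D with $j\ge1$ lies below the type $(\alpha,1,k-\alpha)$ of row C, and D$'$ lies below A$'$. An inclusion would make the Sylow subgroups equal. But $y^{2^j}$ lies in $\varpi iP^2$ for C and A$'$, and it does not for D and D$'$. As $j\ge1$, this property depends only on $Y$.
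\end{proof}

\subsection{The case $k=2$}

Let $n=2m$ with $m$ odd. We recall the following from \cite[\S\S1.3--1.4]{Bujard}. All subgroups $Q_8$ of $S_n$ are conjugate. One of them generates a quaternion algebra $\mathbb H$ containing $T_{24}$, and $\D=\mathbb H\otimes\D'$ with $\D'$ central of degree $m$. The group $\gen{T_{24},1+i}$ normalizes $T_{24}$ and induces all automorphisms of $Q_8$. Consequently
\[
N_{\D^\times}(Q_8)=\gen{T_{24},1+i}\cdot\D'^\times ,
\]
and $O$ is normal in $N(Q_8)$. We identify $\Lambda_m$ with a Hall subgroup of $\D'^\times/\gen\varpi$.

\begin{proposition}\label{quat}
Every finite subgroup $F$ with $P=Q_8$ is conjugate under $\D'^\times$ to a subgroup of $O\times\Lambda_m$.
\end{proposition}

\begin{proof}
We first claim that $F\subseteq O\D'^\times$. This is clear if $u\equiv\pm1$. Let $u\equiv\pm3$, and write an element of $F$ as $g=hc$ with $h\in\gen{T_{24},1+i}$ and $c\in\D'^\times$. Its reduced norm is $\Nrd_{\mathbb H}(h)^m\,\Nrd_{\D'}(c)^2$. If $h\notin\gen{T_{24},2}$, this lies in $2\Q_2^{\times2}$. But $g$ has finite order in $\G$, so its reduced norm is $\pm\varpi^a$ for some integer $a$. Then $\pm u$ would be a square, which is false.

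Thus $FO=OF'$ with $F'$ finite in $\D'^\times/\gen\varpi$. As $m$ is odd, the only $2$-elements of the latter group are $\pm1$. So $F'$ lies in the product of $\{\pm1\}$ and a Hall subgroup.
\end{proof}

\begin{proof}[Proof of theorem \ref{B} for $k=2$]
By proposition \ref{quat}, $O\times\Lambda_m$ represents the only maximal class with $P\cong Q_8$. We examine the frames left by lemma \ref{reduce}.

If $u\equiv\pm1$, the two frames of type $(2,0,1)$ are realized in $O$, by $y=(1+i)\sqrt{u_0}$ and by $y=(1+i)\sqrt{u_0}\,h$ with $h\in Q_8\setminus\gen i$. Comparing orders, we see that their completions are $Y\times\Lambda_m$. These are not maximal.

If $u\equiv\pm3$, only the frame of family (d) has type $(2,0,1)$. Its completion lies neither in $T_{24}\times\Lambda_m$, whose image in $\Z/n$ has odd order, nor in a group of row I. So it is maximal.

A group of row I has $b=j=1$ and contains an element of order $2^n-1$. It can fail to be maximal only by lying in $O\times\Lambda_m$, with $u\equiv\pm1$ and $2^{2m}-1\le3(2^m-1)$, that is, with $n=2$. In this case $O/\{\pm1\}$ is the symmetric group on four letters, so $O$ has elements of valuation $\frac12$ that invert an element of order $3$. Every such element has reduced norm $2u_0$ and reduced trace $0$, so its square is $-2u_0$. Hence exactly the minus sign is lost.
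\end{proof}

\subsection{Extensions by $\Z/n$, and the example $n=4$}

For $k\ge3$, the maximal finite subgroups of $\Sb_n$ are the cyclic groups $G_\alpha$ of type $(\alpha,k-\alpha,0)$ and order $2^\alpha(2^{m2^{k-\alpha}}-1)$ \cite[\S1.4]{Bujard}. An extension of $G_\alpha$ by $\Z/n$ in $\G$ is a maximal subgroup of type $(\alpha,k-\alpha,k-1)$. Reading off the table, we obtain:

\begin{corollary}
Let $p=2$ and $k\ge3$. The number of conjugacy classes of subgroups of $\G_n(u)$ that meet $\Sb_n$ in a conjugate of $G_\alpha$ and map onto $\Z/n$ is
\[
\begin{cases}
2&\text{if }\alpha=1,\text{ or if }\alpha=2,\ k\ge4\text{ and }u\equiv\pm1,\\
1&\text{if }\alpha\in\{2,3\},\ k=3\text{ and }u\equiv\pm1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

This is compatible with the non-existence results of \cite[\S4.2]{Bujard}. For $\alpha\ge2$ and $u\equiv\pm1$, those results concern groups of order $2n|G_\alpha|$.

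For $n=2$, theorems \ref{A} and \ref{B} give back the lists of \cite[\S4.4]{Bujard}. For $n=4$ and $p=2$, the Honda group $\G_4(1)$ has four maximal classes, of orders $120$, $120$, $48$ and $32$. The last one is $C_8\rtimes C_4$, with $y\zeta y^{-1}=\zeta^{-1}$ and $y^2=\zeta+\zeta^{-1}$ in $\D_4$. The group $\G_4(3)$ has five maximal classes, of orders $120$, $120$, $24$, $16$ and $8$. In particular, $C_8\subseteq\Sb_4$ is a maximal finite subgroup of $\G_4(3)$.

\section{Arbitrary finite subgroups}

Let $p$ be any prime, and let $Y$ be a finite $p$-subgroup with $P=Y\cap S_n$ cyclic and non-trivial. Choose $y$ such that $Y=P\gen y$ and $(P,\Q_p,y)$ is a frame, split if possible. Choose $E$ of the largest degree $p^b$ such that $(P,E,y)$ is a frame; propositions \ref{oddframes} and \ref{twoframes} give this degree. The frame is then tight. Let $Y^+$ be a completion, and put
\[
\cN=N(Y),\qquad\cN^+=N(Y)\cap N(Y^+).
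\]

\begin{lemma}\label{into}
Let $F$ be a finite subgroup of type $(\alpha,b_0,j)$ with Sylow $p$-subgroup $Y$. Then $gFg^{-1}\subseteq Y^+$ for some $g\in\cN$ with $v(g)\in\frac{p^{b_0}}n\Z$.
\end{lemma}

\begin{proof}
By proposition \ref{cover}, $F$ lies in a completion of a tight frame $(P,E_1,y_1)$ with $[E_1:\Q_p]\ge p^{b_0}$. Moreover $y_1\in yP$, and either $y_1=y$, or both frames are split. Since $(P,E_1,y)$ is also a frame, $E$ has a subfield $E_2$ of the same degree as $E_1$.

Let $\phi:E_1(P)\to E_2(P)$ be the isomorphism that is the identity on $P$ and on the residue fields. It intertwines the actions of $y_1$ and $y$. By lemma \ref{alg}, the frames $(P,E_1,y_1)$ and $(P,E_2,y)$ have the same $r$.

We claim that $\phi(y_1^{p^r})=y^{p^r}$. This is clear if both frames are split. If $y_1=y$, then $y^{p^r}$ lies in $E_1(P)\cap E_2(P)$. This field is generated by $P$ and by roots of unity of order prime to $p$, so $\phi$ is the identity on it.

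By corollary \ref{rigid}, an element of $\cN$ inducing $\phi$ carries the first frame to the second. By proposition \ref{dom}, a further conjugation by an element of $\cN$ that centralizes $E_2$ moves $F$ into $Y^+$. Both elements act trivially on the residue field of $E_2$, which gives the condition on $v(g)$.
\end{proof}

\begin{lemma}\label{fusion}
Some Hall subgroup $T_1$ of $\cN$ lies in $Y^+$, and $\bar\cN=\bar\cN^+$.
\end{lemma}

\begin{proof}
For the first assertion, apply lemma \ref{into} to the product of $Y$ with any Hall subgroup of $\cN$. As $\bar T_1$ is the normal Hall subgroup of $\bar\cN$, it remains to show that $v(\cN)=v(\cN^+)$.

If $y$ centralizes $E$, it centralizes $MT$. So $Y$ is normal in $Y^+$, and $Y^+=YT_1$. The Frattini argument gives $\cN=(\cN\cap S_n)N_\cN(T_1)$, and $N_\cN(T_1)\subseteq\cN^+$.

Otherwise $v(y)\notin\frac{p^b}n\Z$. The subgroups between $\frac1{n'}\Z$ and $\frac1n\Z$ form a chain, so $v(\cN^+)$ contains $\frac{p^b}n\Z$. Applying lemma \ref{into} to $gY^+g^{-1}$ for each $g\in\cN$ gives $v(\cN)\subseteq v(\cN^+)+\frac{p^b}n\Z=v(\cN^+)$.
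\end{proof}

\begin{lemma}\label{nu}
If $b>0$, then $v(\cN)=\frac\nu n\Z$, with $\nu$ as in theorem \ref{C}.
\end{lemma}

\begin{proof}
By propositions \ref{oddframes} and \ref{twoframes}, $Y$ is abelian. Let $E_Y$ be the maximal unramified subfield of the field $K(y)$, and let $d$ be its degree. By (F1), $v(C(Y))=\frac dn\Z$. Lemma \ref{alg}, applied to the frame $(P,E_Y,y)$, gives $dp^r=[K(y):K]\le p^j$.

By lemma \ref{rad}, it follows that $d=1$, except when $p=2$, $u\equiv\pm3\bmod8$, $r=j-1$ and $x=x_0\sqrt{u_0}$ with $x_0\in(1+i)P$. In this last case $d=2$, and $v(\cN)=\frac1n\Z$ if and only if some element of $\cN$ negates $\sqrt{u_0}$. By corollary \ref{rigid}, this means that $-x_0P^{2^r}$ contains a Galois conjugate of $x_0$.

This holds if $r<\alpha$, since then $-1\in P^{2^r}$. If $r\ge\alpha$, it means that $x_0\notin\Q_2(x_0^2)$. Write $x_0^2=2\eta$ with $\eta\in P$. Then $x_0\in\Q_2(\eta)$ exactly when $\eta=\pm i$: this is clear for $\eta=\pm1$, and follows from $2i=(1+i)^2$ otherwise.
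\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Part 1 is proposition \ref{tame}.

2) By lemma \ref{into}, each class has a representative $F$ with $Y\subseteq F\subseteq Y^+$. Since $Y^+\cap S_n=P$, these groups correspond bijectively to the subgroups of $\bar Y^+$ containing $\bar y$. By Sylow's theorem, two of them are conjugate in $\G$ if and only if they are conjugate under $\cN$. By lemma \ref{fusion}, this happens if and only if their images are conjugate under $\bar\cN^+$.

Write $v(\cN)=\frac{\nu_0}n\Z$. Then $\bar\cN^+=\bar T_1\gen{\bar c}$, where $c\in\cN^+$ has valuation $\nu_0n'/n$ and $\bar c$ is a $p$-element. Conjugation by $\bar c$ raises $\bar w$ to the power $p^{\nu_0n'}$. It fixes $\bar y$, because $cyc^{-1}\in yP$. It fixes $\bar t^m$, because $t^m\in\Q_p(\mu_p)$ and $\chi(c)=1$.

Hence $\bar c\,\bar t\,\bar c^{-1}=\bar\omega\,\bar t$, where $\omega\in\mu'(W_0)$ is fixed by $y$ and has norm $1$ under $\gen t$. The element $t$ acts with order $m$ on $W_0^y$. By Hilbert's theorem 90 in the residue field, $\bar\omega\,\bar t=\bar a\,\bar t\,\bar a^{-1}$ for some $a\in\mu'(W_0^y)\subseteq Y^+$. Thus $a^{-1}c$ fixes $\bar t$ and $\bar y$, and raises $\bar w$ to the power $p^{\nu_0n'}$.

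This automorphism is $\sigma$. If $b>0$, this is lemma \ref{nu}. If $b=0$, both are trivial, because $[W:\Q_p]=\rho m$ divides $n'$. So $\bar\cN^+$ acts on $\bar Y^+$ through inner automorphisms and powers of $\sigma$, and $\sigma$ is induced by an element of $\cN^+$. This proves part 2.

3) By proposition \ref{quat}, each class has a representative between $Q_8$ and $O\times\Lambda_m$. Such a subgroup is determined by its image in $\Lambda$. An element conjugating one of them to another lies in $N(Q_8)$. Finally, $N(Q_8)$ has the same image in $\Lambda$ as its subgroup $\gen{O\times\Lambda_m,1+i}$, and this subgroup normalizes $O\times\Lambda_m$.
\end{proof}

\appendix
\section{Cyclic algebras over local fields}

We use the following classical results.

\begin{description}
\item[(F1)] \cite[\S\S7, 14, 31]{Reiner} Every isomorphism between $\Q_p$-subalgebras of $\D$ is induced by a conjugation. A finite extension of $\Q_p$ embeds in $\D$ if and only if its degree divides $n$. The centralizer of a subfield $Z$ is a central division algebra over $Z$ of invariant $[Z:\Q_p]/n$. A central division algebra of degree $d$ over a local field has ramification index and residue degree $d$.

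\item[(F2)] \cite[chapters XI, XIV]{Serre} Normalize the norm residue symbol so that uniformizers act as Frobenius on unramified extensions. Let $L/Z$ be cyclic of degree $d$ with generator $\tau$, and let $z\in Z^\times$. Let $(L/Z,\tau,z)$ be the algebra generated by $L$ and $y$, with $y\lambda y^{-1}=\tau(\lambda)$ and $y^d=z$. Its invariant is $a/d$, where $(z,L/Z)=\tau^a$. On a subfield $L_0\subseteq L$ that is abelian over $\Q_p$, the symbol $(z,L/Z)$ restricts to $(N_{Z/\Q_p}z,\,L_0/\Q_p)$. For $c\in\Z_p^\times$, the symbol of $p^ac$ acts as $\Fr^a$ on unramified extensions, and raises $p$-power roots of unity to the power $c^{-1}$.

\item[(F3)] \cite[chapter VI, theorem 9.1]{Lang} Let $x$ be an element of a field that is not a $p$-th power. If $p=2$, assume also that the field contains $i$, so that $-4$ is a fourth power. Then $X^{p^a}-x$ is irreducible for every $a$.
\end{description}

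\begin{lemma}\label{embed}
The algebra $(L/Z,\tau,z)$ embeds in $\D$ if and only if $q=n/[L:\Q_p]$ is an integer and $(z,L/Z)^q=\tau$.
\end{lemma}

\begin{proof}
We may assume that $q$ is an integer, and fix an embedding of $Z$. Its centralizer has degree $dq$ and invariant $1/dq$. By the double centralizer theorem, it contains a central simple $Z$-algebra of degree $d$ and invariant $a/d$ if and only if $1/dq-a/d$ is the invariant of an algebra of degree $q$. This says that $(1-qa)/d$ is an integer, that is, $\tau^{qa}=\tau$.
\end{proof}

\end{document}
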